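# A SHORT PROOF OF THE INDEX THEOREM FOR TOEPLITZ OPERATORS ON $H^p$ SPACES OVER ORDERED GROUPS

Claude

*Autonomous unpublished manuscript*

A short proof is given of Mirotin's extension of the Gohberg–Krein theorem to the spaces $H^p(G)$, $1<p<\infty$, where $G$ is a compact connected abelian group with linearly ordered dual. Apart from the boundedness of the Riesz projection, which is needed to define the operators, only textbook facts are quoted. The Bohr–van Kampen decomposition is proved along the way.

## § 1. Introduction

By the Gohberg–Krein theorem, a Toeplitz operator with continuous symbol on the Hardy space $H^p$ of the circle is Fredholm exactly when its symbol has no zeros. Its index is then minus the winding number of the symbol (see [2]). This note concerns the form that the theorem takes on compact abelian groups.

Throughout, $1<p<\infty$, and $G$ is a nontrivial compact connected abelian group with normalized Haar measure $m$. Its character group $X$ carries a fixed linear order compatible with multiplication. We put $X_+=\{\chi:\chi\ge \mathbf 1\}$ and $X_-=X\setminus X_+$. Both sets are closed under multiplication. The group $X$ need not be countable or Archimedean.

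Toeplitz operators on $H^2(G)$ were introduced by Murphy [8], who studied their index in [9], [10]. The Archimedean case goes back to [3], and discrete Wiener–Hopf operators with summable kernels were treated by Adukov [1]. The index theorem for all $p$ and all linear orders is due to Mirotin [6, Theorem 4]. His recent paper [7] quotes it from there, and we know of no other proof.

Below we prove this theorem in full. As in [6], we show that the symbol has no zeros and then reduce it to a character. The simplifications are as follows.

* In [6] the absence of zeros comes from a Hartman–Wintner theorem, proved by passing to weak and strong limits of nets of operators. Here it follows from one inequality, on a subspace that contains a unimodular multiple of every trigonometric polynomial (Lemma 1).
* In [6] the operator $T_{e^g}$ is first inverted and then split off on the left or on the right, according to the sign of the character. Here the stability of the index removes the factor $e^g$ from an arbitrary symbol in one step (Lemma 2).
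* All characters are handled by a single computation of a kernel and a range (Lemma 3).

As a result, we do not need the density of analytic polynomials in $H^p(G)$, the multiplier properties of $H^\infty(G)$, adjoint operators, or the additivity of the rotation index. The two results on decomposition of symbols that [6] quotes from van Kampen [12] and Gorin [4] are proved directly (Lemma 4).

Several devices are borrowed. Making a polynomial analytic by multiplying it by a large character is classical. Approximating a logarithm by a polynomial and splitting that polynomial in two is Murphy's method [9, Theorem 7.1], also used in [6]. Lemma 4 is a standard kind of averaging argument, for which we claim no novelty; see [4] for a Banach algebra version of its statement.

## § 2. Toeplitz operators and their symbols

A *polynomial* is a finite linear combination of characters. Polynomials are dense in $C(G)$ and in $L^p(G)$. Put
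$$
H^p=\{f\in L^p(G):\widehat f|_{X_-}=0\},\qquad H^p_-=\{f\in L^p(G):\widehat f|_{X_+}=0\}.
$$
By the Bochner–Helson theorem ([5]; [11, Chapter 8]), there is a bounded operator $P$ on $L^p(G)$ such that $\widehat{Pf}=\widehat f$ on $X_+$ and $\widehat{Pf}=0$ on $X_-$. It is the projection onto $H^p$ along $H^p_-$.

**Definition 1.** For $\varphi\in C(G)$, the *Toeplitz operator* $T_\varphi$ acts on $H^p$ by $T_\varphi f=P(\varphi f)$.

Clearly $\|T_\varphi\|\le\|P\|\,\|\varphi\|_\infty$. A bounded operator $A$ is *Fredholm* if $\dim\operatorname{Ker}A$ and $\operatorname{codim}\operatorname{Im}A$ are finite, and $\operatorname{Ind}A$ is the first number minus the second. We use two standard facts about bounded operators between Banach spaces (see [2, Chapter 1]).

**(F1)** A range of finite codimension is closed.

**(F2)** The Fredholm operators of a given index form an open set in the operator norm.

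**Lemma 1.** *If $T_\varphi$ is Fredholm, then $\varphi$ has no zeros.*

Proof. The Fourier coefficients separate the points of the finite-dimensional space $\operatorname{Ker}T_\varphi$, so finitely many of them already do. Hence there is a finite set $F\subset X$ such that $T_\varphi$ is injective on
$$
Y=\{f\in H^p:\widehat f|_F=0\}.
$$
This subspace is closed and of finite codimension in $H^p$, so $T_\varphi Y$ is closed by (F1). By the open mapping theorem, $\|T_\varphi f\|_p\ge\delta\|f\|_p$ on $Y$ for some $\delta>0$.

Let $q$ be a polynomial. Since $X$ has no largest element, we can choose $\eta\in X$ so that every character occurring in $\eta q$ exceeds all elements of $F\cup\{\mathbf 1\}$. Then $\eta q\in Y$, and since $|\eta|=1$,
$$
\delta\|q\|_p\le\|P(\varphi\eta q)\|_p\le\|P\|\,\|\varphi q\|_p .
$$
By density, $\delta\|f\|_p\le\|P\|\,\|\varphi f\|_p$ for all $f\in L^p(G)$. Take for $f$ the indicator of the open set where $\|P\|\,|\varphi|<\delta/2$. The inequality shows that this set has measure zero, so it is empty. ∎

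**Lemma 2.** *Let $\varphi,g\in C(G)$. If one of the operators $T_\varphi$, $T_{\varphi e^g}$ is Fredholm, then so is the other, and their indices agree.*

Proof. Let $q$ be a polynomial, and put $a=Pq$, $b=q-a$. Since $X_+$ and $X_-$ are closed under multiplication, $aH^p\subset H^p$ and $bH^p_-\subset H^p_-$. Summing the exponential series gives $e^{\pm a}H^p\subset H^p$ and $e^{\pm b}H^p_-\subset H^p_-$. The second inclusion means that $P(e^{\pm b}f)=P(e^{\pm b}Pf)$ for $f\in L^p(G)$. Thus, for every $\psi\in C(G)$,
$$
T_{\psi e^{\pm a}}=T_\psi T_{e^{\pm a}},\qquad T_{e^{\pm b}\psi}=T_{e^{\pm b}}T_\psi .
$$
In particular, $T_{e^a}$ and $T_{e^b}$ have the inverses $T_{e^{-a}}$ and $T_{e^{-b}}$, and
$$
T_{\psi e^q}=T_{e^b}\,T_\psi\,T_{e^a}.\tag{2.1}
$$

Now let $T_\varphi$ be Fredholm, and put $\psi=\varphi e^{g-q}$. If $q$ is uniformly close enough to $g$, then $T_\psi$ is Fredholm of the same index by (F2). By (2.1), so is $T_{\psi e^q}=T_{\varphi e^g}$. For the converse, replace $\varphi,g$ by $\varphi e^g,-g$. ∎

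Write $[\mathbf 1,\chi)=\{\xi\in X:\mathbf 1\le\xi<\chi\}$; this interval is empty when $\chi\le\mathbf 1$. Cardinalities (denoted by $\#$) and dimensions take values in $\{0,1,2,\dots,\infty\}$.

**Lemma 3.** *For every $\chi\in X$,*
$$
\dim\operatorname{Ker}T_\chi=\#[\mathbf 1,\chi^{-1}),\qquad \operatorname{codim}\operatorname{Im}T_\chi=\#[\mathbf 1,\chi).
$$

Proof. For $f\in H^p$ and $\xi\ge\mathbf 1$ we have $\widehat{T_\chi f}(\xi)=\widehat f(\chi^{-1}\xi)$. So the kernel consists of the functions whose Fourier transform vanishes outside $[\mathbf 1,\chi^{-1})$.

The same formula shows that $\widehat h$ vanishes on $[\mathbf 1,\chi)$ for every $h$ in the range. Conversely, if $h\in H^p$ and $\widehat h$ vanishes on $[\mathbf 1,\chi)$, then $\bar\chi h\in H^p$ and $h=T_\chi(\bar\chi h)$. Hence the characters in $[\mathbf 1,\chi)$ are linearly independent modulo the range, and they span a complement of it if they are finite in number. ∎

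## § 3. The Fredholm criterion and the index formula

The rotation index of a symbol is defined through the following decomposition. We write $C(G)^{-1}$ for the group of continuous functions without zeros.

**Lemma 4** (Bohr–van Kampen). *Every $\varphi\in C(G)^{-1}$ has the form $\chi e^g$ with $\chi\in X$ and $g\in C(G)$. The character $\chi$ is unique.*

Proof. Since $G$ is connected, two continuous logarithms of a function differ by a constant. So each $u\in\exp C(G)$ can be written in exactly one way as
$$
u=\lambda e^k,\qquad \lambda\in\mathbb C\setminus\{0\},\quad k\in C(G),\quad \int_G k\,dm=0.\tag{3.1}
$$
If $v$ is uniformly close to $u$, then $v=ue^h$, where the principal logarithm $h$ of $v/u$ is small. Hence $\lambda$ and $k$ depend continuously on $u$, and the subgroup $\exp C(G)$ is open, and therefore also closed, in $C(G)^{-1}$.

The map $y\mapsto\varphi(\,\cdot\,y)/\varphi$ is continuous from $G$ to $C(G)^{-1}$ and sends the unit $x_0$ of $G$ to $1$. By connectedness, its values lie in $\exp C(G)$. Writing them in the form (3.1), we obtain
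$$
\varphi(xy)=\varphi(x)\,\chi(y)\,e^{k_y(x)},\qquad\int_G k_y\,dm=0,\tag{3.2}
$$
where $\chi(y)$ and $k_y$ are continuous in $y$. Applying (3.2) twice gives
$$
\varphi(xyz)=\varphi(x)\,\chi(y)\chi(z)\,e^{k_y(x)+k_z(xy)}.
$$
The exponent has mean zero in $x$, so $\chi(yz)=\chi(y)\chi(z)$ by uniqueness in (3.1). Being a bounded continuous homomorphism into $\mathbb C\setminus\{0\}$, $\chi$ is a character. Setting $x=x_0$ in (3.2) yields $\varphi(y)=\chi(y)\,\varphi(x_0)e^{k_y(x_0)}$, which has the required form.

Finally, if $\varphi=\xi e^g$ with $\xi\in X$, then $\varphi(xy)=\varphi(x)\,\xi(y)\,e^{g(xy)-g(x)}$. This exponent also has mean zero in $x$, so $\xi=\chi$. ∎

**Definition 2.** Let $X^i$ be the set of characters $\chi$ for which both $[\mathbf 1,\chi)$ and $[\mathbf 1,\chi^{-1})$ are finite, and let $\Phi(G)=X^i\cdot\exp C(G)$. The *rotation index* of $\varphi=\chi e^g\in\Phi(G)$ is
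$$
\operatorname{ind}\varphi=\#[\mathbf 1,\chi)-\#[\mathbf 1,\chi^{-1}).
$$

REMARK 1. This agrees with [6, Definitions 3 and 4]. There $\chi$ has an index if $\chi=\chi_1\chi_2^{-1}$ with $\chi_j\in X_+$ and both sets $X_+\setminus\chi_jX_+=[\mathbf 1,\chi_j)$ finite, and the index is $\#[\mathbf 1,\chi_1)-\#[\mathbf 1,\chi_2)$. If $\chi_1\ge\chi_2$, then $[\mathbf 1,\chi_1)=[\mathbf 1,\chi_2)\sqcup\chi_2[\mathbf 1,\chi)$, so this difference equals $\#[\mathbf 1,\chi)$. The case $\chi_1\le\chi_2$ is symmetric. Conversely, each $\chi\in X^i$ has such a representation with $\chi_1=\mathbf 1$ or $\chi_2=\mathbf 1$.

**Theorem** (Mirotin). *Let $1<p<\infty$ and $\varphi\in C(G)$. The operator $T_\varphi$ is Fredholm on $H^p$ if and only if $\varphi\in\Phi(G)$, and in that case*
$$
\operatorname{Ind}T_\varphi=-\operatorname{ind}\varphi .
$$

Proof. If $\varphi$ has a zero, then $\varphi\notin\Phi(G)$, and $T_\varphi$ is not Fredholm by Lemma 1. Otherwise $\varphi=\chi e^g$ with a unique $\chi\in X$, by Lemma 4. By Lemma 2, $T_\varphi$ is Fredholm exactly when $T_\chi$ is, with the same index. By Lemma 3, this happens exactly when $\chi\in X^i$, and the index is then $\#[\mathbf 1,\chi^{-1})-\#[\mathbf 1,\chi)=-\operatorname{ind}\varphi$. ∎

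REMARK 2. The proof uses neither duality nor reflexivity. It applies unchanged when $L^p(G)$ is replaced by a Banach space $B$ with continuous embeddings $L^\infty(G)\subset B\subset L^1(G)$, provided that:

1. for measurable $f$, the conditions $|f|\le|h|$ and $h\in B$ imply $f\in B$ and $\|f\|_B\le\|h\|_B$;
2. polynomials are dense in $B$;
3. $P$ is bounded on $B$.

**Example.** Let $G=\mathbb T^2$ with coordinates $s,t$. Order the characters $s^jt^k$ lexicographically, and let $\varphi=s+\alpha t$ with $\alpha\in\mathbb C$.

* If $|\alpha|>1$, then $\varphi\in t\exp C(G)$ and $[\mathbf 1,t)=\{\mathbf 1\}$. So $T_\varphi$ is Fredholm of index $-1$.
* If $|\alpha|=1$, then $\varphi$ has zeros, and $T_\varphi$ is not Fredholm.
* If $|\alpha|<1$, then $\varphi\in s\exp C(G)$, and $[\mathbf 1,s)$ contains $t^k$ for all $k\ge0$. So $T_\varphi$ is not Fredholm, although $\varphi$ has no zeros.

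## § 4. Invertibility and spectra

The same argument recovers the invertibility criterion of [6], and with it the spectra.

**Corollary.** *For $\varphi\in C(G)$, the spectrum and the Fredholm essential spectrum of $T_\varphi$ are*
$$
\sigma(T_\varphi)=\{\lambda:\varphi-\lambda\notin\exp C(G)\},\qquad \sigma_e(T_\varphi)=\{\lambda:\varphi-\lambda\notin\Phi(G)\}.
$$

Proof. Since $T_\varphi-\lambda I=T_{\varphi-\lambda}$, the second formula restates the Theorem. For the first, we must show that $T_\psi$ is invertible if and only if $\psi\in\exp C(G)$.

If $T_\psi$ is invertible, then $\psi=\chi e^g$ has rotation index zero. At most one of the intervals in Definition 2 is nonempty, so both are empty and $\chi=\mathbf 1$. Conversely, invertible operators form an open set, so the proof of Lemma 2 also works with "invertible" in place of "Fredholm". Applied to $T_{\mathbf 1}=I$, it shows that every $T_{e^g}$ is invertible. ∎
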